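\documentclass[a4paper]{article}
\usepackage{amsthm,amssymb,amsmath,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\sgn}{sgn}

\title{Admitting a harmonic function with vanishing gradient is not a group invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the existence of a non-constant harmonic function whose gradient tends to zero depends on the generating set of a group. The product of two free groups of rank two has no such function for its standard generators, but has a bounded one after a single generator is added. We also determine which symmetric, finitely supported random walks on a product of two hyperbolic groups admit a bounded function of this kind.
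\end{abstract}

\section{Introduction}

A function on a locally finite graph has \emph{vanishing gradient} if, for every $\eps>0$, it changes by more than $\eps$ along only finitely many edges. Functions of finite Dirichlet energy are examples. Harmonic functions with vanishing gradient also arise in representation theory: if a finitely generated group has a mixing unitary representation with non-zero reduced first cohomology, then each of its Cayley graphs carries a non-constant one \cite{GJ,GoCuts}.

Gournay \cite{GoBV} asked whether an amenable group can carry such a function. Amir, Gerasimova and Kozma \cite{AGK} showed that it can, one example being the lamplighter group $\Z_2\wr\Z^5$. They view the existence of these functions as a weak form of hyperbolicity. Indeed, there are none on groups with infinite centre \cite{GoCuts}, and none on the Cartesian product of two infinite regular graphs (\cite[Theorem~3]{AGK}; see \cite{GoCuts} for products of groups).

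A basic question about any Liouville-type property is whether it is stable. Among graphs of bounded degree, the existence of a non-constant harmonic function of finite energy is invariant under quasi-isometries \cite{Soardi}, while the existence of a bounded one is not \cite{Lyons}. For vanishing gradient the question is raised in \cite[Section~3.1]{AGK}, where a counterexample among general graphs is announced. This leaves the case of groups, which we settle here. Invariance fails even for two Cayley graphs of the same group.

Let $F$ be the free group on $a,b$, and let $S_0$ be the standard generating set of $F\times F$, consisting of the eight elements $(s,1)$, $(1,s)$ with $s\in\{a^{\pm1},b^{\pm1}\}$.

\begin{theorem}\label{main}
The Cayley graph of $F\times F$ with respect to $S_0\cup\{(a,a)^{\pm1}\}$ admits a non-constant bounded harmonic function with vanishing gradient. The Cayley graph with respect to $S_0$ admits no non-constant harmonic function with vanishing gradient, bounded or not.
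\end{theorem}

The first assertion remains true if the new generator is given an arbitrarily small positive weight. The second is a case of the known result on products. That result is stated for all Cayley graphs of a direct product in the abstract of \cite{GoCuts}, and is quoted in this form in \cite[Section~3.1]{AGK}. Theorem~\ref{main} shows that it does not hold in such generality. The application to mixing representations needs just one Cayley graph and is not affected.

We deduce Theorem~\ref{main} from a dichotomy valid for all products of two hyperbolic groups. A random walk on such a product converges to a pair of boundary points, and the law of this pair is its \emph{harmonic measure}.

\begin{theorem}\label{dich}
Let $G_1,G_2$ be non-elementary hyperbolic groups, and let $\mu$ be a symmetric probability measure on $G_1\times G_2$ whose support is finite and generates the group. Let $\nu$ be the harmonic measure on $\partial G_1\times\partial G_2$, with marginals $\nu_1,\nu_2$. Then exactly one of the following holds.
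\begin{enumerate}[\rm(i)]
\item The measures $\nu$ and $\nu_1\times\nu_2$ are equivalent, and every bounded $\mu$-harmonic function with vanishing gradient is constant.
\item The measures $\nu$ and $\nu_1\times\nu_2$ are mutually singular, and there are non-constant bounded $\mu$-harmonic functions with vanishing gradient. In fact every bounded $\mu$-harmonic function is a pointwise limit of bounded $\mu$-harmonic functions with vanishing gradient.
\end{enumerate}
\end{theorem}

Next, we determine how fast the gradient can decay on a direct product.

\begin{theorem}\label{rate}
The Cayley graph of $F\times F$ with respect to $S_0\cup\{(w,w): |w|=3\}$ admits a non-constant bounded harmonic function $h$ with $|\nabla h|(g)=O(1/|g|)$. On any Cayley graph of a direct product of two infinite finitely generated groups, every harmonic function with $|\nabla h|(g)=o(1/|g|)$ is constant.
\end{theorem}

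The proof of Theorem~\ref{rate} is elementary and does not use Theorem~\ref{dich}, so it gives a second proof of the dependence on the generators.

The main tool for Theorem~\ref{dich} is an existence criterion (Lemma~\ref{thin}) for arbitrary groups acting on compact spaces. It also applies to lattices of higher rank.

\begin{theorem}\label{linear}
Let $d\ge2$. Every finitely generated, discrete, Zariski dense subgroup of $\SL_d(\R)$, for example $\SL_d(\Z)$, has a Cayley graph that admits a non-constant bounded harmonic function with vanishing gradient.
\end{theorem}

\section{Definitions}

Let $G$ be an infinite finitely generated group. We write $|g|$ for word length, and $g\to\infty$ means $|g|\to\infty$. A \emph{step distribution} is a symmetric probability measure $\mu$ on $G$ whose support $S$ is finite and generates $G$. A function $h:G\to\R$ is \emph{$\mu$-harmonic} if $h(g)=\sum_s\mu(s)h(gs)$ for all $g$. If $\mu$ is uniform on $S$, these are the harmonic functions on the Cayley graph with respect to $S$. Put
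\[
|\nabla h|(g):=\max_{s\in S}|h(gs)-h(g)|.
\]
Thus $h$ has vanishing gradient if and only if $h(gt)-h(g)\to0$ as $g\to\infty$ for every $t\in G$. This condition does not depend on $\mu$; only harmonicity does.

Let $G$ act by homeomorphisms on a compact metric space $M$. A Borel probability measure $\nu$ on $M$ is \emph{stationary} if $\nu=\sum_s\mu(s)\,s\nu$. Such a measure always exists. It satisfies $s\nu\le\nu/\mu(s)$ for $s\in S$, so each $g\nu$ is equivalent to $\nu$ with bounded density. Every bounded Borel function $\phi$ on $M$ yields a bounded $\mu$-harmonic function
\[
h_\phi(g):=\int\phi\,d(g\nu)=\int\phi(gz)\,d\nu(z).
\]
A \emph{limit measure} is a weak limit of a sequence $g_n\nu$ with $g_n\to\infty$. We call a Borel set $N\subseteq M$ \emph{thin} if $\lambda(N)=0$ for every limit measure $\lambda$ that is not a point mass.

The \emph{random walk} is $Z_n=s_1\cdots s_n$, where the $s_i$ are independent with law $\mu$. Suppose that $\zeta=\zeta(s_1,s_2,\ldots)$ is a random point of $M$ satisfying $\zeta(s_1,s_2,\ldots)=s_1\zeta(s_2,s_3,\ldots)$ almost surely. Then its law $\nu$ is stationary, and $(M,\nu)$ is called a \emph{$\mu$-boundary}. Given the first $n$ steps, $\zeta$ has law $Z_n\nu$, so $h_\phi(Z_n)\to\phi(\zeta)$ almost surely by martingale convergence. In particular, on a $\mu$-boundary,
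\begin{equation}\label{inj}
\text{if $h_\phi$ is constant then $\phi$ is constant $\nu$-almost everywhere.}
\end{equation}
A $\mu$-boundary is the \emph{Poisson boundary} if every bounded $\mu$-harmonic function has the form $h_\phi$. We use the following standard results.
\begin{enumerate}[(F1)]
\item A $\mu$-boundary is the Poisson boundary if and only if the conditional Shannon entropy satisfies $H(Z_n\mid\zeta)=o(n)$; see \cite{KV} and \cite[Section~4]{Kai}.
\item If $G$ is non-elementary hyperbolic, then $Z_n$ converges almost surely to a point of the Gromov boundary $\partial G$. The law $\nu$ of this point has no atoms, and $(\partial G,\nu)$ is the Poisson boundary \cite[Section~7]{Kai}.
\item If $G$ is non-elementary hyperbolic and $g_n\to\infty$, then there are $p,q\in\partial G$ such that, along a subsequence, $g_nz\to p$ for every $z\in\partial G\setminus\{q\}$; see \cite{Tukia}. Hence, for the measure in (F2), all limit measures are point masses.
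\end{enumerate}

We regard elements of $F$ as finite reduced words and elements of $\partial F$ as infinite reduced words. The prefix of length $n$ of a word $u$ is denoted by $u|n$.

\section{Proof of Theorems \ref{main} and \ref{dich}}

We first prove the general criterion.

\begin{lemma}\label{thin}
Let $\nu$ be a stationary measure on $M$, and suppose that $\nu(N)=1$ for some thin set $N$. Then every Borel function $\phi:M\to[0,1]$ can be approximated in $L^1(\nu)$ by Borel functions $\psi:M\to[0,1]$ for which $h_\psi$ has vanishing gradient. If moreover $\nu$ is not $G$-invariant, then there is a non-constant bounded $\mu$-harmonic function with vanishing gradient.
\end{lemma}

\begin{proof}
For $g\in G$ consider the seminorm
\[
\sigma_g(\phi):=\iint|\phi(z)-\phi(z')|\,d(g\nu)(z)\,d(g\nu)(z').
\]
We have $\sigma_g(\phi)\le2\int|\phi|\,d(g\nu)$, so $\sigma_g$ is continuous on $L^1(\nu)$. For functions with values in $[0,1]$ we have $\sigma_g(\phi)\le1$ and $\sigma_g(\phi\psi)\le\sigma_g(\phi)+\sigma_g(\psi)$. Since $gs\nu\le g\nu/\mu(s)$,
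\[
|h_\psi(gs)-h_\psi(g)|\le\sigma_g(\psi)/\mu(s)\qquad(s\in S).
\]
It is therefore enough to approximate $\phi$ by functions $\psi$ with $\sigma_g(\psi)\to0$ as $g\to\infty$.

For a compact set $K\subseteq N$ and $\eps>0$, let $\Gamma(K,\eps):=\{g\in G: g\nu(K)>\eps\}$. A limit measure obtained from a sequence in $\Gamma(K,\eps)$ gives mass at least $\eps$ to $K$, because $K$ is closed. As $N$ is thin, it is a point mass at a point of $K$. Write $K^r$ for the open $r$-neighbourhood of $K$. By weak compactness it follows that, as $g\to\infty$ within $\Gamma(K,\eps)$,
\begin{equation}\label{conc}
g\nu(K^r)\to1\ \text{ for all } r>0,\qquad \sigma_g(f)\to0\ \text{ for all continuous } f.
\end{equation}

\emph{Step 1: enlarging a compact set.} We claim that there is a compact set $K'$ with $K\subseteq K'\subseteq N$ such that $g\nu(K')>1-\eps$ for every $g\in\Gamma(K,\eps)$.

By \eqref{conc} we can choose numbers $r_g>0$, for $g\in\Gamma(K,\eps)$, such that $g\nu(K^{r_g})>1-\eps$ and $r_g\to0$ as $g\to\infty$. Since $g\nu(N)=1$, inner regularity gives compact sets $C_g\subseteq N\cap K^{r_g}$ with $g\nu(C_g)>1-\eps$. Put $K':=K\cup\bigcup_gC_g$. Every neighbourhood of $K$ contains all but finitely many of the $C_g$, so $K'$ is compact.

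\emph{Step 2: a cut-off function.} Let $m\ge2$ be an integer and $\eps=1/m$. Choose a compact set $K_1\subseteq N$ with $\nu(K_1)>1-\eps$, define $K_{j+1}:=K_j'$ by Step~1, and put
\[
\kappa:=\frac1m\sum_{j=1}^m\mathbf 1_{K_j}.
\]
Fix $g$ and let $p_j:=g\nu(K_j)$. The $p_j$ are non-decreasing, and $p_j>\eps$ implies $p_{j+1}>1-\eps$. Hence $\sigma_g(\mathbf 1_{K_j})=2p_j(1-p_j)\le2\eps$ for all $j$ with at most one exception. This gives
\begin{equation}\label{cut}
\sigma_g(\kappa)\le3\eps\qquad\text{for every } g\in G.
\end{equation}

\emph{Step 3: improving a function.} Given a Borel function $\phi:M\to[0,1]$, we construct a Borel function $\phi':M\to[0,1]$ such that
\begin{equation}\label{impr}
\begin{gathered}
\|\phi'-\phi\|_{L^1(\nu)}\le2\eps,\qquad \limsup_{g\to\infty}\sigma_g(\phi')\le4\eps,\\
\sigma_g(\phi')\le\sigma_g(\phi)+5\eps\quad\text{for every } g\in G.
\end{gathered}
\end{equation}
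We average over approximations at widely separated scales, a device familiar from the theory of approximate units. Let $\Gamma:=\Gamma(K_m,\eps)$ and $A_0:=\emptyset$. For $j=1,\ldots,m$ in turn, choose first a continuous function $f_j:M\to[0,1]$ with $\|f_j-\phi\|_{L^1(\nu)}\le\eps$, and then a finite set $A_j$ with $A_{j-1}\subseteq A_j\subseteq G$, so that
\[
\sigma_g(f_j)\le\sigma_g(\phi)+\eps\ \text{ for } g\in A_{j-1},\qquad
\sigma_g(f_j)\le\eps\ \text{ for } g\in\Gamma\setminus A_j.
\]
The first inequality holds once $f_j$ is close enough to $\phi$ in $L^1(\nu)$, as $A_{j-1}$ is finite. The second holds for large $A_j$ by \eqref{conc}. Put $f:=\frac1m\sum_jf_j$ and $\phi':=f\kappa$.

An element $g\in\Gamma$ lies in $A_j\setminus A_{j-1}$ for at most one $j$, so $\sigma_g(f)\le\sigma_g(\phi)+2\eps$. If $g\in\Gamma\setminus A_m$ then $\sigma_g(f)\le\eps$. In both cases $\sigma_g(\phi')\le\sigma_g(f)+3\eps$ by \eqref{cut}. If $g\notin\Gamma$ then $\sigma_g(\phi')\le2\,g\nu(K_m)\le2\eps$, since $\phi'$ vanishes outside $K_m$. Finally, $\phi'=f$ on $K_1$, so $\|\phi'-f\|_{L^1(\nu)}\le\eps$. This proves \eqref{impr}.

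\emph{Step 4: iteration.} Let $\eps_1,\eps_2,\ldots$ be reciprocals of integers with a small finite sum. Put $\phi_0:=\phi$, and obtain $\phi_n$ from $\phi_{n-1}$ by Step~3 with $\eps=\eps_n$. Then $\phi_n$ converges in $L^1(\nu)$ to some $\psi:M\to[0,1]$ with $\|\psi-\phi\|_{L^1(\nu)}\le2\sum_k\eps_k$. For all $g$ and $n$ we have $\sigma_g(\psi)\le\sigma_g(\phi_n)+5\sum_{k>n}\eps_k$. Thus $\limsup_{g\to\infty}\sigma_g(\psi)\le5\sum_{k\ge n}\eps_k$ for every $n\geq1$, and so $\sigma_g(\psi)\to0$.

If $\nu$ is not invariant, then some $h_\phi$ is non-constant. So is $h_\psi$ for $\psi$ close to $\phi$, because $h_\psi\to h_\phi$ pointwise as $\psi\to\phi$ in $L^1(\nu)$.
\end{proof}

For a product of hyperbolic groups, the hypothesis of Lemma~\ref{thin} follows from singularity of the harmonic measure.

\begin{proof}[Proof of Theorem~\ref{dich}]
Write $Z_n=(X_n,Y_n)$ and $\bar\nu:=\nu_1\times\nu_2$. The marginals of $\mu$ are step distributions, so by (F2) the walks $X_n$ and $Y_n$ have limits $\xi\in\partial G_1$ and $\eta\in\partial G_2$. The pair $(\xi,\eta)$ has law $\nu$, and makes $M:=\partial G_1\times\partial G_2$ a $\mu$-boundary. By (F1) and (F2),
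\[
H(Z_n\mid\xi,\eta)\le H(X_n\mid\xi)+H(Y_n\mid\eta)=o(n),
\]
so $(M,\nu)$ is the Poisson boundary (compare \cite{Tanaka}).

By \eqref{inj}, the measures $\nu$, $\nu_1$ and $\nu_2$ are ergodic for $G_1\times G_2$, $G_1$ and $G_2$ respectively. By Fubini's theorem $\bar\nu$ is then ergodic for $G_1\times G_2$. Being ergodic and quasi-invariant, $\nu$ and $\bar\nu$ are either equivalent or mutually singular.

Suppose first that they are singular, and pick a Borel set $A$ with $\nu(A)=1$ and $\bar\nu(A)=0$. Let $B_1$ be the set of $p\in\partial G_1$ for which the section $\{q:(p,q)\in A\}$ is $\nu_2$-null, and define $B_2\subseteq\partial G_2$ symmetrically. Then $\nu_i(B_i)=1$, so $N:=A\cap(B_1\times B_2)$ satisfies $\nu(N)=1$. Moreover \emph{every} section of $N$, in either direction, is null.

We check that $N$ is thin. Let $g_n=(x_n,y_n)\to\infty$ and $g_n\nu\to\lambda$. The marginals of $g_n\nu$ are $x_n\nu_1$ and $y_n\nu_2$. After passing to a subsequence, each of $(x_n)$, $(y_n)$ is constant or tends to infinity, and they are not both constant. By (F3), $\lambda$ is a point mass or has one of the forms $x\nu_1\times\delta_q$ and $\delta_p\times y\nu_2$. In the last two cases $\lambda(N)=0$. Also, $\nu$ is not invariant, by (F2) and (F3). Since $(M,\nu)$ is the Poisson boundary, Lemma~\ref{thin} yields (ii).

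Suppose now that $\nu$ and $\bar\nu$ are equivalent, and let $h=h_\phi$ be a bounded $\mu$-harmonic function with vanishing gradient. For $x\in G_1$ and $q\in\partial G_2$ put $u(x,q):=\int\phi(xp,q)\,d\nu_1(p)$. As the first marginal of $\nu$ is $\nu_1$,
\begin{equation}\label{fatou}
\E\,|h(x,Y_n)-u(x,\eta)|\le\E\int|\phi(xp,Y_nq)-\phi(xp,\eta)|\,d\nu(p,q).
\end{equation}
Given $Y_1,\ldots,Y_n$, the point $\eta$ has law $Y_n\nu_2$. So for each bounded Borel function $f$ on $\partial G_2$,
\[
\E\int|f(Y_nq)-f(\eta)|\,d\nu_2(q)\le2\,\E\,\bigl|f(\eta)-\E[f(\eta)\mid Y_1,\ldots,Y_n]\bigr|\to0 .
\]
Apply this to $f=\phi(xp,\cdot)$ and integrate over $p$ with respect to $\nu_1$. We find that the right-hand side of \eqref{fatou} tends to $0$ when $\nu$ is replaced by $\bar\nu$. The integrand is bounded and $\nu\ll\bar\nu$, so it tends to $0$ for $\nu$ as well.

On the other hand, $h(x,Y_n)-h(1,Y_n)\to0$ almost surely, because $Y_n\to\infty$ and $h$ has vanishing gradient. Hence $u(\cdot,q)$ is constant on $G_1$ for $\nu_2$-almost every $q$. By \eqref{inj} applied to $G_1$, the function $\phi(\cdot,q)$ is $\nu_1$-almost everywhere constant for these $q$. The same holds with the coordinates exchanged. Thus $\phi$ is $\bar\nu$-almost everywhere constant, and $h$ is constant. This is (i).
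\end{proof}

To obtain Theorem~\ref{main} we must detect the correlation between the two coordinates at infinity. We do so through a homomorphism to $\Z$, an idea used by B\'enard and Tanaka \cite{BT} to distinguish harmonic measures on products.

\begin{proof}[Proof of Theorem~\ref{main}]
For $0\le t<1$ let $\mu_t$ give mass $(1-t)/8$ to each element of $S_0$ and mass $t/2$ to each of $(a,a)^{\pm1}$. The two Cayley graphs correspond to $t=1/5$ and $t=0$.

We include the short argument for $t=0$. Let $P_1,P_2$ be the operators that average over the four neighbours in the first and in the second coordinate. They commute. So if $h=\frac12(P_1+P_2)h$ has vanishing gradient, then $P_1h-h$ is harmonic and tends to $0$, and it vanishes by the maximum principle. Then, for fixed $y,y'\in F$, the function $x\mapsto h(x,y)-h(x,y')$ is harmonic on $F$ and tends to $0$, so it vanishes too. Thus $h$ does not depend on the second coordinate, and by symmetry it is constant.

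Now let $0<t<1$. By Theorem~\ref{dich} it suffices to show that $\nu$ is not absolutely continuous with respect to $\bar\nu=\nu_1\times\nu_2$. The walks $(X_k)$ and $(Y_k)$ have the same law. As $F$ is non-amenable, there is $\ell>0$ such that $|X_k|/k\to\ell$ and $|Y_k|/k\to\ell$ almost surely. The walk $(X_k)$ has steps of length at most $1$, so it visits $\xi|n$; let $\tau_n$ be the first time it does. Since $|X_{\tau_n}|=n$, we have $\tau_n/n\to1/\ell$ almost surely.

Let $\chi:F\to\Z$ be the homomorphism with $\chi(a)=1$ and $\chi(b)=0$, and put $n':=\lfloor n/\ell\rfloor$. The process $\chi(X_k)$ is a symmetric random walk with bounded steps. Kolmogorov's maximal inequality, applied to the times $k$ with $|k-n'|\le\eps n$ for small $\eps$, gives
\begin{equation}\label{ansc}
\bigl(\chi(\xi|n)-\chi(X_{n'})\bigr)/\sqrt n\to0\quad\text{in probability}.
\end{equation}
The same holds for $\eta$ and $Y$. Now $\chi(X_1)$ and $\chi(Y_1)$ have covariance $t$. By the central limit theorem, $(\chi(\xi|n),\chi(\eta|n))/\sqrt n$ converges in law to a centred Gaussian vector with positively correlated coordinates. Setting $f_n(p):=\sgn\chi(p|n)$ for $p\in\partial F$, we obtain
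\begin{equation}\label{corr}
\lim_{n\to\infty}\int f_n(p)f_n(q)\,d\nu(p,q)>0 .
\end{equation}

Fix $k$. By \eqref{ansc} and the central limit theorem, $f_n(\xi)=\sgn(\chi(X_{n'})-\chi(X_k))$ with probability tending to $1$. The right-hand side is symmetric and independent of $X_1,\ldots,X_k$. Hence $\E[f_n(\xi)U]\to0$ for every function $U$ of $X_1,\ldots,X_k$, and by approximation for every integrable function $U$ of the whole walk $X$. In particular $\int f_nu\,d\nu_1\to0$ for all $u\in L^1(\nu_1)$, and likewise for $\nu_2$. Products $u_1(p)u_2(q)$ span a dense subspace of $L^1(\bar\nu)$, so
\[
\int f_n(p)f_n(q)\,u(p,q)\,d\bar\nu(p,q)\to0\qquad\text{for all } u\in L^1(\bar\nu).
\]
By \eqref{corr}, $\nu$ cannot have a density with respect to $\bar\nu$.
\end{proof}

\section{Proof of Theorem~\ref{rate}}

Our boundary function will penalise pairs of words that are atypical at some scale. In this way $h$ itself becomes small at the points where we cannot control its gradient directly. The same strategy is used for $\Z_2\wr\Z^5$ in \cite[Section~4]{AGK}.

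Let $S:=S_0\cup\{(w,w):|w|=3\}$, so that $|S|=8+36=44$. Let $(X_k,Y_k)$ be the simple random walk for $S$, and let $(\xi,\eta)$ be its limit, with law $\nu$. The transition probabilities of each coordinate depend only on distance in the tree $F$. Hence each of $\xi|n$ and $\eta|n$ is uniformly distributed on the $4\cdot3^{n-1}$ reduced words of length $n$. The next lemma says that either of them nevertheless leaves few possibilities for the other.

\begin{lemma}\label{typ}
There are sets $R_n$ of pairs of reduced words of length $n$ such that no word occurs in more than $3^{0.9n}$ pairs of $R_n$, and almost surely $(\xi|n,\eta|n)\in R_n$ for all large $n$.
\end{lemma}

\begin{proof}
If $|x|\ge r$ and $w$ is a uniform reduced word of length $r$, then
\[
\E|xw|-|x|=r-2\sum_{j=1}^r\frac1{4\cdot3^{j-1}},
\]
which equals $1/2$ for $r=1$ and $41/18$ for $r=3$. By transience and the law of large numbers, $|X_k|/k$ converges almost surely to $\frac1{44}(4\cdot\frac12+36\cdot\frac{41}{18})=\frac{21}{11}$. The words $X_k$ and $\xi$ share a prefix of length at least $\min_{j\ge k}|X_j|-3$. The same holds for $Y_k$ and $\eta$.

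Put $k:=\lceil0.53n\rceil$. Since $0.53\cdot\frac{21}{11}>1$, almost surely $(\xi|n,\eta|n)=(X_k|n,Y_k|n)$ for all large $n$. The latter pair ranges over a set $T_n$ of size at most $44^k\le44\cdot3^{1.83n}$. Call a word \emph{popular} if it occurs in more than $3^{0.9n}$ pairs of $T_n$. There are at most $88\cdot3^{0.93n}$ popular words of length $n$. By the Borel--Cantelli lemma, almost surely neither $\xi|n$ nor $\eta|n$ is popular for large $n$. Let $R_n$ consist of the pairs in $T_n$ that contain no popular word.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rate}]
For words $u,v$ of length $n$, let $\Delta(u,v)$ be $n$ minus the length of a longest common subsequence. This is half the number of insertions and deletions needed to turn $u$ into $v$, so it is a metric. A ball of integer radius $j\le n$ contains at most $\binom nj^24^j$ words. We can thus fix $\delta\in(0,1)$ such that, for every $n$, balls of radius $\delta n$ contain at most $3^{0.04n}$ words.

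Choose $n_0\geq 1$ such that, with probability at least $1/2$, we have $(\xi|n,\eta|n)\in R_n$ for all $n\ge n_0$. For $p,q\in\partial F$ and $n\ge n_0$ define
\begin{align*}
D_n(p,q)&:=\min_{(u,v)\in R_n}\bigl(\Delta(p|n,u)+\Delta(q|n,v)\bigr),\\
\phi(p,q)&:=\inf_{n\ge n_0}\max\Bigl\{0,\,1-\frac{D_n(p,q)}{\delta n}\Bigr\}.
\end{align*}
Then $h:=h_\phi$ is harmonic, takes values in $[0,1]$, and satisfies $h(1,1)\ge1/2$. For $x\in F$ let $c(x,\xi)$ be the number of letters of $x$ that cancel in the product $x\xi$. The probability that $c(x,\xi)\ge j$ is at most $3^{-j}$, and the same is true for $\eta$.

We first show that $h(x,y)$ is small if $x$ is much shorter than $y$. Let $n:=\lfloor|y|/2\rfloor\ge n_0$. Outside an event of probability at most $3^{-n}$ we have $(y\eta)|n=y|n$. If in addition $\phi(x\xi,y\eta)>0$, then there is $(u,v)\in R_n$ with $\Delta(y|n,v)\le\delta n$ and $\Delta((x\xi)|n,u)\le\delta n$. This confines $(x\xi)|n$ to a set, depending only on $y$, of at most $3^{0.04n}\,3^{0.9n}\,3^{0.04n}$ words. Each value of $(x\xi)|n$ has probability at most $3^{|x|-n}$. Therefore
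\[
h(x,y)\le3^{-n}+3^{|x|-0.02n}.
\]
So $h(x,y)$ decays exponentially in $|y|$ in the region $|x|\le|y|/200$, and symmetrically in the region $|y|\le|x|/200$. In particular $h$ is not constant. It also follows that $|\nabla h|$ decays exponentially in the region $\min(|x|,|y|)\le\max(|x|,|y|)/300$.

To bound the gradient elsewhere, it suffices to prove that $|\nabla h|(x,y)=O(1/r)$, where $r:=\min(|x|,|y|)\geq 1$. Let $(x',y')$ be a neighbour of $(x,y)$, and put
\[
c:=3+\max\{c(x,\xi),\,c(x',\xi),\,c(y,\eta),\,c(y',\eta)\}.
\]
Then $\E c$ is bounded by an absolute constant. Suppose that $c\le r/2$. The words $x\xi$ and $x'\xi$ both begin with the first $|x|-c$ letters of $x$, and both end with the word obtained from $\xi$ by deleting its first $c$ letters. Each has at most $3c$ letters in between. Thus their prefixes of length $n$ coincide for $n\le r/2$, and are at $\Delta$-distance at most $3c$ for every $n$. The same holds for $y\eta$ and $y'\eta$. Consequently
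\[
|\phi(x\xi,y\eta)-\phi(x'\xi,y'\eta)|\le\sup_{n>r/2}\frac{6c}{\delta n}\le\frac{12c}{\delta r}.
\]
The bound $12c/(\delta r)$ holds trivially if $c>r/2$. Taking expectations gives $|h(x,y)-h(x',y')|=O(1/r)$, which proves the first assertion.

For the second assertion we join distant points by paths of linear length that stay far from the origin; compare the criterion for functions of finite energy in \cite[Lemma~3.1]{Geo}. Let $h$ be harmonic on a Cayley graph of $G_1\times G_2$, with $|\nabla h|(g)=o(1/|g|)$. Fix finite generating sets of $G_1$ and $G_2$. Multiplying one coordinate of $g$ on the right by a generator changes $h$ by $o(1/|g|)$.

Let $B_r:=\{(x,y):|x|,|y|\le r\}$, and choose $x_r\in G_1$ and $y_r\in G_2$ of length $r+1$. Let $(x,y)\notin B_r$ have a neighbour in $B_r$, say with $|x|>r$. Move the second coordinate from $y$ to $y_r$ along a geodesic of $G_2$, and then the first from $x$ to $x_r$ along a geodesic of $G_1$. If instead $|y|>r$, use the opposite order. This path has length $O(r)$ and avoids $B_r$, so $h(x,y)-h(x_r,y_r)=o(1)$, uniformly in $(x,y)$. By the maximum principle the oscillation of $h$ on $B_r$ tends to $0$ as $r\to\infty$. Hence $h$ is constant.
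\end{proof}

\section{Proof of Theorem~\ref{linear}}

We apply Lemma~\ref{thin} to the action on projective space. Our generating set contains high powers of proximal elements in general position, in the spirit of \cite{AMS}. Kaimanovich and Le Prince \cite{KLP} used high powers to make the dimension of a stationary measure small. Here we need the measure to be carried by a set whose intersection with every hyperplane is smaller than all the projections of the measure.

\begin{proof}[Proof of Theorem~\ref{linear}]
Let $G$ be the group and $B$ a finite symmetric generating set. Let $M$ be the projective space of $\R^d$, with the metric $\rho([v],[w]):=|v\wedge w|/(|v||w|)\le1$. The distance from $[v]$ to the hyperplane $\ker f$ is $|f(v)|/(|f||v|)$.

\emph{The generators.} Being Zariski dense, $G$ contains an element $\gamma$ whose eigenvalues have distinct moduli $\lambda_1>\dots>\lambda_d$ \cite{Prasad}. Let $p^\pm$ be the attracting point and $V^\pm$ the repelling hyperplane of $\gamma^{\pm1}$. Fix constants with
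\[
0<\alpha<\min\Bigl\{\log\frac{\lambda_1}{\lambda_2},\,\log\frac{\lambda_{d-1}}{\lambda_d}\Bigr\},\qquad \beta>2\log\frac{\lambda_1}{\lambda_d},\qquad\theta:=\frac\alpha{8\beta}<\frac18 .
\]
For an integer $q\geq d$ put $L:=|B|+2q$ and $\eps:=(|B|+2d)/L$. Fix $q$ so large that
\begin{equation}\label{q}
\eps^\theta\le\tfrac14\qquad\text{and}\qquad 2d\,L^\theta\,(2\sqrt\eps)^{4\theta}<1 .
\end{equation}

Choose $t_1,\ldots,t_q\in G$ such that no $d$ of the $2q$ points $t_ip^\pm$ lie in a hyperplane, and no $d$ of the $2q$ hyperplanes $t_iV^\pm$ share a point of $M$. This is possible by Zariski density, since these are finitely many non-empty Zariski open conditions on the irreducible variety $\SL_d^{\,q}$. By compactness there is $\delta>0$ such that every hyperplane is within distance $2\delta$ of fewer than $d$ of these points, and every point is within distance $\delta$ of fewer than $d$ of these hyperplanes.

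For a large integer $m$ let $T:=\{t_i\gamma^{\pm m}t_i^{-1}:1\le i\le q\}$ and $S:=B\cup T$. For $s=t_i\gamma^{\pm m}t_i^{-1}$ write $p_s:=t_ip^\pm$ and $V_s:=t_iV^\pm$. For unit vectors $v,w$ we have
\[
\rho(s[v],s[w])\le\frac{\|{\textstyle\bigwedge^2}s\|}{|sv|\,|sw|}\,\rho([v],[w]).
\]
By the choice of $\alpha$ and $\beta$, we can therefore fix $m$ so that $|S|=L$ and
\begin{itemize}
\item every $s\in S$ is $e^{\beta m}$-Lipschitz on $M$;
\item every $s\in T$ is $e^{-\alpha m}$-Lipschitz on $\{z:\rho(z,V_s)\ge\delta\}$, and maps this set into the $\delta$-ball around $p_s$.
\end{itemize}
Let $\mu$ be uniform on $S$, and let $\nu$ be a stationary measure on $M$. For a word $s_1,\ldots,s_n$ over $S$, a point $z$ and a hyperplane $W$, we write
\[
z_k:=s_{k+1}\cdots s_nz,\qquad W_k:=(s_1\cdots s_k)^{-1}W\qquad(0\le k\le n).
\]
If the $s_i$ have law $\mu$, the point $z$ has law $\nu$, and all are independent, then $z_0$ has law $\nu$.

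\emph{Neighbourhoods of hyperplanes.} We claim that for every hyperplane $W$ and every $n\ge1$,
\begin{equation}\label{frost}
\nu\{z:\rho(z,W)<\delta e^{-\beta mn}\}\le(2\sqrt\eps)^n .
\end{equation}
Indeed, suppose that $\rho(z_0,W)<\delta e^{-\beta mn}$. Then $\rho(s_kz_k,W_{k-1})<\delta$ for $1\le k\le n$. So each $k$ satisfies at least one of the following:
\begin{enumerate}[(a)]
\item $s_k\in B$, or $s_k\in T$ and $\rho(z_k,V_{s_k})<\delta$;
\item $s_k\in T$ and $\rho(p_{s_k},W_{k-1})<2\delta$.
\end{enumerate}
Given $z$ and $s_{k+1},\ldots,s_n$, the probability of (a) is at most $\eps$. Given $s_1,\ldots,s_{k-1}$, the probability of (b) is at most $\eps$. For a fixed set $I$ of indices, the probability that (a) holds throughout $I$ and (b) throughout its complement is thus at most $\min(\eps^{|I|},\eps^{n-|I|})\le\eps^{n/2}$. Summing over $I$ proves \eqref{frost}.

In particular all hyperplanes are $\nu$-null. So $\nu$ has no atoms while $\gamma^n\nu\to\delta_{p^+}$, and hence $\nu$ is not invariant.

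\emph{The set $N$.} Fix $o\in M$, and put $o_k:=s_{k+1}\cdots s_no$. Given $s_1,\ldots,s_n$ and $z$, call the index $k$ \emph{good} if $s_k\in T$ and both $z_k$ and $o_k$ are at distance at least $\delta$ from $V_{s_k}$. Otherwise call it \emph{bad}. Let $N_n$ be the closed set of all points $z_0$ that arise from some word and some $z$ with at most $\theta n$ bad indices.

Given $z$ and $s_{k+1},\ldots,s_n$, the index $k$ is bad with probability at most $\eps$. Hence $\nu(M\setminus N_n)\le2^n\eps^{\theta n}\le2^{-n}$ by \eqref{q}. The set $N$ of points that lie in $N_n$ for all large $n$ therefore satisfies $\nu(N)=1$.

Let $W$ be a hyperplane, and suppose that $z_0\in W$ arises with at most $\theta n$ bad indices. If $k$ is good, then $s_kz_k$ lies in $W_{k-1}$ and is within distance $\delta$ of $p_{s_k}$. Given $s_1,\ldots,s_{k-1}$, this leaves fewer than $d$ choices for $s_k$. There are at most $2^n$ choices for the set of bad indices, so at most $(2dL^\theta)^n$ words can occur. Moreover
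\[
\rho(z_0,o_0)\le e^{\beta m\theta n}\,e^{-\alpha m(1-\theta)n}\le e^{-\alpha mn/2}=e^{-4\theta\beta mn},
\]
and $o_0$ depends only on the word. We conclude that
\begin{equation}\label{cover}
N_n\cap W\text{ is covered by at most }(2dL^\theta)^n\text{ closed balls of radius }e^{-4\theta\beta mn}.
\end{equation}

\emph{The set $N$ is thin.} Let $g_j\to\infty$ and $g_j\nu\to\lambda$. Since $G$ is discrete, $\|g_j\|\to\infty$. Along a subsequence, $g_j/\|g_j\|$ converges to a singular matrix $A$ of operator norm $1$. The kernel of $A$ is $\nu$-null, so $\lambda$ is the image of $\nu$ under $A$. If $A$ has rank $1$, then $\lambda$ is a point mass.

Suppose that $A$ has rank at least $2$. By compactness there is $c>0$ such that the linear map $v\mapsto Av\wedge w$ has norm at least $c$ for every unit vector $w$. For each such $w$ there is thus a linear form $f$ with $|f|\ge c$ and $|f(v)|\le|Av\wedge w|$ for all $v$. It follows that the preimage under $A$ of the ball of radius $r$ around $[w]$ lies within distance $r/c$ of $\ker f$. By \eqref{frost}, every ball of radius $e^{-4\theta\beta mn}$ has $\lambda$-measure at most $C(2\sqrt\eps)^{4\theta n}$, where $C$ is independent of $n$ and of the ball. Since $\lambda$ is carried by a hyperplane, \eqref{cover} and \eqref{q} give
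\[
\lambda(N_n)\le C\bigl(2d\,L^\theta(2\sqrt\eps)^{4\theta}\bigr)^n\to0 .
\]
Hence $\lambda(N)=0$. So $N$ is thin, and Lemma~\ref{thin} completes the proof.
\end{proof}

We do not know whether the special choice of generators in this proof is necessary.

\begin{problem}
Does every Cayley graph of $\SL_3(\Z)$ admit a non-constant harmonic function with vanishing gradient?
\end{problem}

It would also be interesting to know whether case (i) of Theorem~\ref{dich} excludes unbounded harmonic functions with vanishing gradient, as it does for the standard generators of $F\times F$.

\end{document}
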